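\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\begin{frontmatter}
\title{Infinite families of $m$-ovoids of $DH(4,q^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct the first infinite families of nontrivial $m$-ovoids of the dual Hermitian generalized quadrangle $DH(4,q^2)$. We obtain $m=\frac{q^3+1}{2}$ for every odd prime power $q$. For every sufficiently large prime power $q$, even or odd, we obtain $m=k(q^2-q+1)$ for all integers $k$ with $20q/\log q\le k\le q+1-20q/\log q$.
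\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{generalized quadrangle} (GQ) of order $(s,t)$ is a point-line geometry with $s+1$ points on each line and $t+1$ lines on each point, in which two lines share at most one point and a point off a line is collinear with exactly one point of that line. Exchanging points and lines gives the dual GQ, of order $(t,s)$. The classical examples form three dual pairs: $Q(4,q)$ and $W(3,q)$, $Q^-(5,q)$ and $H(3,q^2)$, and the Hermitian quadrangle $H(4,q^2)$ and its dual $DH(4,q^2)$. Our general reference is \cite{PT}.

An \emph{$m$-ovoid} of a GQ is a point set with exactly $m$ points on every line \cite{Thas}. It is nontrivial if $0<m<s+1$, and its complement is an $(s+1-m)$-ovoid. The basic problem is to find the \emph{spectrum} of a classical GQ, that is, the set of all $m$ for which it has an $m$-ovoid. This paper treats $DH(4,q^2)$, which has order $(q^3,q^2)$. An $m$-ovoid of $DH(4,q^2)$ is the same as a set of lines of $H(4,q^2)$ containing exactly $m$ of the $q^3+1$ lines on each point, an \emph{$m$-regular system} in the terminology of Segre \cite{Segre}.

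Here is what is known for the other classical GQs. Every $m$ occurs in $H(3,q^2)$ \cite{BW}, and in $W(3,q)\cong Q(4,q)$ for $q$ even \cite{CCEM}. In $Q^-(5,q)$ the only possible nontrivial value is $\frac{q+1}{2}$ \cite{Segre,Thas}, and Cossidente and Penttila \cite{CP} showed that it occurs for all odd $q$. For $q$ odd, every even $m$ occurs in $W(3,q)$ \cite{BLP}, and Zou \cite{Zou} proved that no odd $m$ does if $q\equiv3\pmod 4$. For $Q(4,q)$ with $q$ odd, the published infinite families have, up to complements, $m=1$, $m=\frac{q+1}{2}$ or $m=\frac{q-1}{2}$. The last of these is due to Feng, Momihara and Xiang \cite{FMX} and to Feng and Tao \cite{FT}, who close their paper by pointing to the spectrum problem. For $H(4,q^2)$ there are lower bounds on $m$ \cite{BDS,DMS}.

For $DH(4,q^2)$, Bamberg, Devillers and Schillewaert \cite{BDS} found examples with $q\le5$; see Table \ref{tab1}. Cossidente, Marino, Pavese and Smaldore \cite{CMPS} recorded that no infinite family was known, and to our knowledge none has been found since. We show that $DH(4,q^2)$ has a $\frac{q^3+1}{2}$-ovoid for every odd $q$ (Theorem \ref{thm:hemi}). Our main result, Theorem \ref{thm:main}, is that all but $O(q/\log q)$ of the $q$ nontrivial multiples of $q^2-q+1$ lie in the spectrum. Hence the ratios $m/(q^3+1)$ become dense in $[0,1]$ as $q\to\infty$ through all prime powers. In contrast, the families of \cite{FMX,FT} supply one pair of complementary values for each $q$.

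Instead of prescribing an automorphism group, as in \cite{FMX,FT}, we prescribe a collection of subquadrangles $H(3,q^2)$ that covers almost every line exactly once. Assembling regular systems from subgeometries is an idea of Bamberg, Law and Penttila \cite{BLP}, developed in \cite{CMPS}, where the pieces are hyperbolic quadrics and each piece is split in half. Our pieces have no nontrivial regular systems other than hemisystems. We therefore use weighted ones, of the kind studied in \cite{BDS}, and arrange that the unwanted weights cancel on the lines shared by several pieces. This leads to a matching problem in the Hermitian unital.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|}
\hline
$q$ & Known $m$\\
\hline
2 & $3,\dots,6$\\
3 & $3,\dots,25$\\
4 & $5,\dots,60$\\
5 & $30$\\
\hline
\end{tabular}
\end{center}
\caption{$m$-ovoids of $DH(4,q^2)$ from \cite{BDS}, as recorded in \cite{CMPS}}
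\label{tab1}
\end{table}

\section{The model and the prescribed subquadrangles}

\subsection{A model for $H(4,q^2)$}

Let $q$ be a prime power and write $\N(t)=t^{q+1}$ for $t\in\F_{q^2}$. Let $V=\F_{q^2}^5$ have basis $e_0,\dots,e_4$ and Hermitian form $h(x,y)=\sum_{j=0}^4x_jy_j^q$. The points and lines of $H(4,q^2)$ are the totally isotropic subspaces of dimension $1$ and $2$. We denote a point by any vector spanning it. Put
\[V_1=\langle e_1,e_2\rangle,\qquad V_2=\langle e_3,e_4\rangle.\]
For $i=1,2$, let $\Lambda_i$ be the set of the $q+1$ isotropic points of $V_i$, and let $\cU_i$ be the set of the $q^3+1$ isotropic points of $V_i^\perp$.

For a nonisotropic $d\in V_i^\perp$, the set $B=\cU_i\cap d^\perp$ is a \emph{block} of $\cU_i$. With these blocks $\cU_i$ is the Hermitian unital: a block has $q+1$ points, a point lies on $q^2$ blocks, and two points lie on exactly one block. The points and lines contained in $d^\perp$ form a subquadrangle $H_B\cong H(3,q^2)$ of order $(q^2,q)$. We define the \emph{class} of $B$ to be
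\[\N(d_0)/h(d,d)\in\F_q.\]
The set $\Lambda_{3-i}$ is the block of $\cU_i$ given by $d=e_0$. We call the points of $\cA_i=\cU_i\setminus\Lambda_{3-i}$ \emph{affine}.

\begin{lemma}\label{lem:class}
An affine point of $\cU_i$ lies on one block of class $0$ and on $q+1$ blocks of each nonzero class. Every block through a point of $\Lambda_{3-i}$ has class $1$.
\end{lemma}

\begin{proof}
Write an affine point as $c=v+e_0$ with $v\in V_{3-i}$ and $h(v,v)=-1$. Choose $d^*\in V_{3-i}\cap v^\perp$ with $h(d^*,d^*)=1$. The blocks through $c$ are given by $d=d^*+tc$ with $t\in\F_{q^2}$, and this block has class $\N(t)$. If $c\in\Lambda_{3-i}$, the blocks through $c$ are given by $d=e_0+tc$, which has class $1$.
\end{proof}

A line $ac$ with $a\in\Lambda_i$ and $c\in\cU_i$ is an \emph{$i$-transversal}. It meets $V_i$ only in $a$ and $V_i^\perp$ only in $c$. A \emph{transversal} is a $1$-transversal or a $2$-transversal. If $B$ is a block of $\cU_i$ and $c\in B$, then the $q+1$ lines of $H_B$ through $c$ are exactly the lines $ac$ with $a\in\Lambda_i$.

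\subsection{The prescribed subquadrangles}

Call a pair $(I_1,I_2)$ of subsets of $\F_q$ \emph{admissible} if $0\in I_1\cap I_2$, $1\in I_1$, and for each $\rho\in\F_q^*$ exactly one of the statements $\rho\in I_1$ and $\rho^{-1}\in I_2$ holds. In particular $1\notin I_2$. Let $\cB_i$ be the set of blocks of $\cU_i$ with class in $I_i$, and set
\[\Omega_1=\cU_1,\qquad \Omega_2=\cA_2.\]
The prescribed subquadrangles are the $H_B$ with $B\in\cB_1\cup\cB_2$.

\begin{lemma}\label{lem:cover}
Let $(I_1,I_2)$ be admissible.
\begin{enumerate}
\item The blocks of $\cB_i$ are contained in $\Omega_i$, and the number of them through any point of $\Omega_i$ is congruent to $1$ modulo $q+1$.
\item A line that is not a transversal lies in $H_B$ for exactly one $B\in\cB_1\cup\cB_2$.
\item Every transversal has the form $ac$ with $a\in\Lambda_i$ and $c\in\Omega_i$ for some $i$. For such a line, the blocks $B\in\cB_1\cup\cB_2$ with $ac$ in $H_B$ are exactly the blocks of $\cB_i$ through $c$.
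\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:class} and $q^2\equiv1\pmod{q+1}$.

Let $\ell=\langle u,v\rangle$ be a line and put $p_{jk}=u_jv_k-u_kv_j$. The Gram matrices of the projections of $(u,v)$ to $V_1$ and to $V_1^\perp$ add up to zero, so they have the same determinant. By the Cauchy--Binet formula,
\[\N(p_{12})=\N(p_{34})+\N(p_{40})+\N(p_{03}).\]
Suppose that $p_{12}\ne0$. Then the only point of $V_1^\perp$ perpendicular to $\ell$ is $d=p_{34}^qe_0+p_{40}^qe_3+p_{03}^qe_4$, and $h(d,d)=\N(p_{12})\neq0$. So $\ell$ lies in $H_B$ for exactly one block $B$ of $\cU_1$, and $B$ has class $\N(p_{34})/\N(p_{12})$. Suppose that $p_{12}=0$. Then $\ell$ contains a point $c\in\cU_1$. If $\ell$ lies in $H_B$ for a block $B$ of $\cU_1$, then $c\in B$, and so $\ell$ is a $1$-transversal. The same statements hold for $\cU_2$, with $p_{12}$ and $p_{34}$ interchanged.

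A transversal meets both $V_1^\perp$ and $V_2^\perp$, so it has $p_{12}=p_{34}=0$. Conversely, if $p_{12}=p_{34}=0$, then $\ell$ contains points $c\in\cU_1$ and $c'\in\cU_2$. They are distinct because $e_0$ is nonisotropic, and $0=h(c,c')=c_0(c_0')^q$. Thus $c\in\Lambda_2$ or $c'\in\Lambda_1$, and $\ell$ is a transversal.

Now let $\ell$ not be a transversal. If exactly one of $p_{12},p_{34}$ is zero, then $\ell$ lies in $H_B$ for just one block of the two unitals, and that block has class $0$. If neither is zero, then $\ell$ lies in $H_B$ for one block of $\cU_1$ and one block of $\cU_2$, whose classes are $\rho$ and $\rho^{-1}$ for some $\rho\ne0$. Admissibility gives the second statement.

A $2$-transversal $ac$ with $c\notin\Omega_2$ joins $\Lambda_1$ to $\Lambda_2$, and so is also a $1$-transversal. This gives the stated form. For a block $B$ of $\cU_i$, the line $ac$ lies in $H_B$ if and only if $c\in B$. Suppose that $ac$ lies in $H_B$ with $B\in\cB_{3-i}$. By the above it is then also a $(3-i)$-transversal, which forces $c\in\Lambda_{3-i}$. As $c\in\Omega_i$, we get $i=1$. But then $B\in\cB_2$ passes through $a\in\Lambda_1$ and has class $1\notin I_2$, a contradiction.
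\end{proof}

\section{The weights on the subquadrangles}

Fix an admissible pair and an integer $k$ with $1\le k\le q$, and put $\mu=\frac{k}{q+1}$. A \emph{$k$-weight} on $H_B$ is an integer-valued function $w_B$ on the lines of $H_B$ such that the weights of the lines on each point of $H_B$ add up to $k$, and every line that is not a transversal has weight $0$ or $1$.

Suppose that a $k$-weight $w_B$ is given for each $B\in\cB_1\cup\cB_2$. For $c\in\Omega_i$ define a function $f_c$ on $\Lambda_i$ by
\begin{equation}\label{eq:fc}
f_c(a)=\mu+\sum_{B\in\cB_i,\ c\in B}\bigl(w_B(ac)-\mu\bigr).
\end{equation}

\begin{lemma}\label{lem:reduce}
If $f_c$ takes only the values $0$ and $1$ for all $c\in\Omega_i$ and $i=1,2$, then $DH(4,q^2)$ has a $k(q^2-q+1)$-ovoid.
\end{lemma}

\begin{proof}
For a line $\ell$ of $H(4,q^2)$ put $f(\ell)=\mu+\sum_B(w_B(\ell)-\mu)$, summed over the $B\in\cB_1\cup\cB_2$ for which $\ell$ lies in $H_B$. A point of $H_B$ is on $q+1$ lines of $H_B$, and $w_B-\mu$ sums to zero over these lines. Hence $f$ sums to $\mu(q^3+1)=k(q^2-q+1)$ over the lines on any point of $H(4,q^2)$. By Lemma \ref{lem:cover}, we have $f(\ell)=w_B(\ell)$ for a single $B$ if $\ell$ is not a transversal, and $f(ac)=f_c(a)$ on the transversals. So $f$ is the characteristic function of a set of lines.
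\end{proof}

We write $\one_K$ for the characteristic function of $K\subseteq\Lambda_i$, and $\one$ for the constant function $1$. For a $k$-subset $K$ of $\Lambda_i$ put
\[\gamma_K=k\one-(q+1)\one_K,\qquad\text{so that}\qquad \one_K=\mu\one-\frac{\gamma_K}{q+1}.\]
The symbol $[p=c]$ is $1$ if $p=c$ and $0$ otherwise.

\begin{lemma}\label{lem:cone}
Let $B$ be a block of $\cU_i$, let $p\in B$, and let $K$ be a $k$-subset of $\Lambda_i$. There is a $k$-weight $w_B$ on $H_B$ such that
\begin{equation}\label{eq:cone}
w_B(ac)-\mu=\Bigl([p=c]-\frac1{q+1}\Bigr)\gamma_K(a)\qquad(a\in\Lambda_i,\ c\in B).
\end{equation}
\end{lemma}

\begin{proof}
Put $w_B(ap)=k-q\one_K(a)$ for $a\in\Lambda_i$. Any other line $\ell$ of $H_B$ meets exactly one line $ap$, and we put $w_B(\ell)=\one_K(a)$.

If a point of $H_B$ is not collinear with $p$, then its $q+1$ lines meet the $q+1$ lines $ap$ bijectively, so their weights add up to $k$. At a point of $ap$ other than $p$ the sum is $q\one_K(a)+k-q\one_K(a)=k$. At $p$ it is $(q+1)k-qk=k$. So $w_B$ is a $k$-weight. For $c\ne p$ the line $ac$ meets $ap$ and has weight $\one_K(a)$, while $w_B(ap)=\one_K(a)+\gamma_K(a)$. This gives (\ref{eq:cone}).
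\end{proof}

When we use this weight we say that $B$ has \emph{label} $K$ and \emph{vertex} $p$. Vertices will be chosen by Hall's theorem in the following form. Let $\cF$ be a set of blocks, and let $\pi$ be a nonnegative integer function on the points with total sum $|\cF|$. If every point set $X$ meets at least $\sum_{c\in X}\pi(c)$ blocks of $\cF$, then we can choose a vertex in each block of $\cF$ so that each point $c$ is chosen exactly $\pi(c)$ times.

\begin{lemma}\label{lem:divisible}
Let $\cF\subseteq\cB_i$, and suppose that the number $\deg(c)$ of blocks of $\cF$ through $c$ is divisible by $q+1$ for every $c$. Then the blocks of $\cF$ can be given labels and vertices so that their total contribution to every $f_c$ is zero.
\end{lemma}

\begin{proof}
Blocks have $q+1$ points, so $\pi(c)=\deg(c)/(q+1)$ satisfies Hall's condition. Choose the vertices accordingly and give all blocks the same label $K$. By (\ref{eq:cone}), the contribution to $f_c$ is $(\pi(c)-\deg(c)/(q+1))\gamma_K=0$.
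\end{proof}

We also need to be able to perturb the number of times a point is chosen.

\begin{lemma}\label{lem:transport}
Let $n\ge4$ and $C=5n$. Let $\cF$ consist of all blocks of $\cU_i$ in $C$ given classes from $\F_q\setminus\{0,1\}$. Let $\cR$ be a set of further blocks, each of which has an affine point lying on no other block of $\cR$. Let $\nu:\cA_i\to\{0,1,\dots,2n(q+1)\}$ have total sum $|\cR|$ and be nonzero on at most $q$ points. Then we can choose an affine vertex in each block of $\cF\cup\cR$ so that each $c\in\cA_i$ is chosen exactly $C+\nu(c)$ times.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:class}, the blocks of $\cF$ lie in $\cA_i$, each affine point is on $C(q+1)$ of them, and $|\cF|=C|\cA_i|$. Write $\nu(X)=\sum_{c\in X}\nu(c)$. We must show that every nonempty $X\subseteq\cA_i$ meets at least $C|X|+\nu(X)$ blocks of $\cF\cup\cR$.

We use a standard eigenvalue estimate, cf.\ \cite{Haemers}. Put $v=q^3+1$. The point-block incidence matrix $A$ of the unital satisfies $AA^{\top}=(q^2-1)I+J$. Split the characteristic vector of a point set $Z$ into a constant vector and a vector orthogonal to the constants, and apply the Cauchy--Schwarz inequality to the second part. We find that the number of incidences between $Z$ and a block set $Y$ is at most
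\begin{equation}\label{eq:mix}
\frac{(q+1)|Z||Y|}{v}+q\sqrt{|Z||Y|}.
\end{equation}

\textbf{Case 1.} $|X|\le v/4$.

Let $Y$ be the set of blocks of $\cF$ meeting $X$. There are $C(q+1)|X|$ incidences between $X$ and $Y$. If $|Y|\le2C|X|$, then (\ref{eq:mix}) gives $C\le C/2+\sqrt{2C}$, that is, $C\le8$, which is false. So $|Y|>2C|X|$.

Let $r\le q$ be the number of points of $X$ at which $\nu\ne0$. Two points lie on only one block, so
\[|Y|\ge C(q+1)r-\binom r2\ge4n(q+1)r\ge2\nu(X).\]
Averaging the two bounds gives $|Y|\ge C|X|+\nu(X)$.

\textbf{Case 2.} $|X|>v/4$.

Put $Z=\cA_i\setminus X$, so $|Z|<3v/4$. Suppose that $b$ blocks of $\cF$ miss $X$. They lie in $Z$, and (\ref{eq:mix}) gives $(q+1)b\le\frac34(q+1)b+q\sqrt{|Z|b}$. Hence $b\le16|Z|$. By the hypothesis on $\cR$, at most $|Z|$ blocks of $\cR$ miss $X$. As $C\ge17$, the number of blocks meeting $X$ is at least
\[C|\cA_i|+|\cR|-17|Z|\ge C|X|+\nu(X).\qedhere\]
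\end{proof}

\section{The construction of $m$-ovoids in $DH(4,q^2)$}

\subsection{The case $m=\frac{q^3+1}{2}$}

For $q$ odd, Cossidente and Penttila \cite{CP} proved that $H(3,q^2)$ has a \emph{hemisystem}, that is, a set of lines containing exactly $\frac{q+1}{2}$ lines on each point.

\begin{thm}\label{thm:hemi}
For every odd prime power $q$, the quadrangle $DH(4,q^2)$ has a $\frac{q^3+1}{2}$-ovoid.
\end{thm}

\begin{proof}
Take $k=\frac{q+1}2$, $I_1=\F_q$ and $I_2=\{0\}$. By Lemma \ref{lem:class}, the blocks of $\cB_2$ partition $\Omega_2$, and the blocks of class $0$ of $\cU_1$ together with $\Lambda_2$ partition $\Omega_1$. For each block $B$ in these two partitions, let $w_B$ be the characteristic function of a hemisystem of $H_B$. Every point of $\cU_1$ lies on $q^2-1$ of the remaining blocks of $\cB_1$, and we apply Lemma \ref{lem:divisible} to these. Then $f_c(a)=w_B(ac)\in\{0,1\}$, where $B$ is the block of the partition through $c$. Now apply Lemma \ref{lem:reduce}.
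\end{proof}

\subsection{The case $m=k(q^2-q+1)$}

For other values of $k$ every block will receive a label and a vertex. From now on $q$ is larger than a suitable absolute constant, and
\begin{equation}\label{eq:par}
n=\Bigl\lfloor\tfrac14\log_3q\Bigr\rfloor,\qquad \frac4n\le\mu\le\frac12.
\end{equation}
Each label will use up $5n$ classes, so we first show how to manage with few distinct labels.

\begin{lemma}\label{lem:labels}
Let $T$ be an integer with $q\le T\le2nq$, and let $M:\Lambda_i\to\mathbb{Z}$ satisfy $\sum_aM(a)=kT$ and $|M(a)-\mu T|\le\mu T/2$ for all $a$. Then $M=\sum_{K\in\cD}\one_K$ for a multiset $\cD$ of $T$ subsets of size $k$, among which at most $4n\sqrt q$ are distinct.
\end{lemma}

\begin{proof}
Any integer function $M'$ with $0\le M'\le T'$ and total sum $kT'$ is a sum of $T'$ characteristic functions of $k$-subsets. To see this, list each $a$ in $M'(a)$ consecutive positions, and let the $j$-th subset consist of the entries in positions congruent to $j$ modulo $T'$. This is the wrap-around rule of McNaughton \cite{McN}.

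Put $L=\lceil\sqrt q\,\rceil$ and choose $T_0\equiv T\pmod L$ with $nL\le T_0<(n+1)L$. Then $\mu T_0\ge4L$, and $T\ge4T_0$ because $q$ is large. For each $a$ take the largest integer that is at most $\mu T_0$ and congruent to $M(a)$ modulo $L$. The sum of these $q+1$ integers is congruent to $kT_0$ modulo $L$, and it falls short of $kT_0$ by less than $(q+1)L$. Raising some of them by $L$, we obtain a function $M_0$ with
\[M_0\equiv M\pmod L,\qquad \sum_aM_0(a)=kT_0,\qquad |M_0-\mu T_0|\le L.\]
Hence $0\le M_0\le\frac54\mu T_0\le T_0$. Moreover $M\ge\mu T/2\ge M_0$, and $M-M_0\le\frac34T\le T-T_0$.

So $M_0$ is a sum of $T_0$ characteristic functions of $k$-subsets, and $(M-M_0)/L$ is a sum of $(T-T_0)/L$ of them. Use the former once and the latter $L$ times each. The number of distinct subsets is at most $(n+1)L+2n\sqrt q\le4n\sqrt q$.
\end{proof}

A set $\cQ$ of blocks contained in $\Omega_i$ is a \emph{pinched spread} with \emph{centre} $o\in\Omega_i$ if $o$ lies on exactly $n(q+1)+1$ blocks of $\cQ$ and every other point of $\Omega_i$ lies on exactly one. We obtain pinched spreads from a well-known configuration of the Hermitian unital, in which $q$ disjoint blocks are crossed by $q+1$ concurrent ones.

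\begin{lemma}\label{lem:spread}
There is an admissible pair $(I_1,I_2)$ such that, for $i=1,2$, the set $\cB_i$ contains a pinched spread $\cQ_i$, and at least $60n^2\sqrt q$ elements of $I_i\setminus\{0,1\}$ are not the class of any block of $\cQ_i$. The centre of $\cQ_1$ lies in $\Lambda_2$.
\end{lemma}

\begin{proof}
Write the unital as $\N(x)+\N(y)+\N(z)=0$. Fix $t$ with $\N(t)=-1$ and put $o=(0,t,1)$. The tangent at $o$ is $y=tz$, and the blocks through $o$ lie on the lines $x=\sigma(y-tz)$ with $\sigma\in\F_{q^2}$. For $r\in\F_q^*$, let $\mathcal S_r$ consist of the $q+1$ such blocks with $\N(\sigma)=r$, and let $E_r$ be their union with $o$ removed. The sets $E_r$ are pairwise disjoint, have $q(q+1)$ points each, and miss the block $x=0$. Each $E_r$ is invariant under the maps $x\mapsto\zeta x$ with $\N(\zeta)=1$. So it is the union of $q$ disjoint blocks whose lines pass through $(1,0,0)$.

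Consequently, suppose that a partition of $\Omega_i$ into blocks contains these $q$ blocks for $n$ values of $r$. Replacing them by $\mathcal S_r$ for each of those values gives a pinched spread with centre $o$.

For $\cU_1$ take $(x,y,z)=(x_0,x_3,x_4)$. The blocks whose lines pass through $(1,0,0)$ are those of class $0$. Together with the block $x=0$, which is $\Lambda_2$, they partition $\Omega_1$. Any $n$ values of $r$ give a pinched spread $\cQ_1$ with centre $o\in\Lambda_2$. By Lemma \ref{lem:class} it uses only the classes $0$ and $1$.

For $\cU_2$ take $(x,y,z)=(x_1,x_2,x_0)$. Then $\Omega_2$ is given by $z\ne0$, and the block on the line $\alpha x+\beta y+\delta z=0$ has class $\N(\delta)/(\N(\alpha)+\N(\beta)+\N(\delta))$. In particular the blocks of $\mathcal S_r$ have class $-r$. Put $F=\F_q\setminus\{0,1\}$ and let $\rho\in F$. A point with $z=0$ has $\N(x)=-\N(y)$ and so is not in $E_{-\rho}$. In terms of the coordinate $s=y/(tz)$ on $\Omega_2$, the set $E_{-\rho}$ is the union of the $q$ blocks $y=tsz$ with
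\begin{equation}\label{eq:circle}
\N(s)-1=\rho\,\N(s-1),\qquad s\ne1.
\end{equation}
The block $y=tsz$ has class $\N(s)/(\N(s)-1)$. The solution set of (\ref{eq:circle}) is invariant under $s\mapsto s^q$ and has at most one element in $\F_q$. So these $q$ blocks have at most $\frac{q+1}2$ different classes. Let $\Theta_\rho$ consist of $\rho$ and those of these classes that lie in $F$. Then $|\Theta_\rho|\le\frac{q+3}{2}$.

Choose distinct $\rho_1,\dots,\rho_n\in F$ uniformly at random, and put $\Theta=\bigcup_j\Theta_{\rho_j}$. For $\theta\in F$, let $u(\theta)$ be the number of $\rho\in F$ with $\theta\notin\Theta_\rho$. The mean of $u$ is at least $\frac{q-7}2$, and the probability that $\theta\notin\Theta$ is at least $(\max\{u(\theta)-n,0\}/q)^n$. By convexity, some choice satisfies
\[|F\setminus\Theta|\ge(q-2)\Bigl(\frac{q-7-2n}{2q}\Bigr)^n\ge(q-2)3^{-n}\ge(q-2)q^{-1/4}.\]
Fix such a choice. As $q$ is large, $F\setminus\Theta$ contains disjoint subsets $F_1,F_2$, each with at least $60n^2\sqrt q$ elements.

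The sets $\{\N(s)=\eta\}$ with $\eta\in\F_q$ partition $\Omega_2$. For $\eta=0$ and $\eta=1$ they are the blocks $y=0$ and $x=0$, both of class $0$. For $\eta\in F$, the set $\{\N(s)=\eta\}$ is partitioned by the blocks $y=tsz$ with $\N(s)=\eta$, which have class $\eta/(\eta-1)$. It is also partitioned by blocks of class $0$, because it is invariant under $z\mapsto\zeta z$ for $\N(\zeta)=1$. Use the first partition if $\eta/(\eta-1)\in\Theta$, and the second otherwise. The resulting partition of $\Omega_2$ contains the $q$ blocks that make up $E_{-\rho_j}$, for every $j$. The replacement described above gives a pinched spread $\cQ_2$ whose classes lie in $\Theta\cup\{0\}$.

Finally, put
\[I_1=\{0,1\}\cup\{\theta^{-1}:\theta\in F_1\},\qquad I_2=\F_q\setminus(\{1\}\cup F_1).\]
This pair is admissible and $\cQ_i\subseteq\cB_i$. The classes $\theta^{-1}$ with $\theta\in F_1$ do not occur in $\cQ_1$, and the classes in $F_2$ do not occur in $\cQ_2$.
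\end{proof}

We can now prove the main theorem. Here $\log$ denotes the natural logarithm.

\begin{thm}\label{thm:main}
There is a constant $q_0$ such that, for every prime power $q\ge q_0$ and every integer $k$ with
\[\frac{20q}{\log q}\le k\le q+1-\frac{20q}{\log q},\]
the quadrangle $DH(4,q^2)$ has a $k(q^2-q+1)$-ovoid.
\end{thm}

\begin{proof}
Passing to the complement replaces $k$ by $q+1-k$, so we may assume that $\mu\le\frac12$. Since $16\log3<20$, condition (\ref{eq:par}) holds for large $q$. Take the admissible pair of Lemma \ref{lem:spread} and fix $i\in\{1,2\}$. We give each block $B\in\cB_i$ a label $K_B$ and a vertex $p_B$. By (\ref{eq:fc}), (\ref{eq:cone}) and Lemma \ref{lem:reduce}, it suffices to do this so that
\begin{equation}\label{eq:goal}
f_c=\mu\one+\sum_{B\in\cB_i,\ c\in B}\Bigl([p_B=c]-\frac1{q+1}\Bigr)\gamma_{K_B}
\end{equation}
is a characteristic function for every $c\in\Omega_i$.

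Write $\cQ=\cQ_i$ and let $o$ be its centre. Put $\tau=3$ if $i=1$, and $\tau=2$ if $i=2$. Then $|\Omega_i|/(q+1)=(q-2)(q+1)+\tau$, and so
\[|\cQ|=(q-2)(q+1)+\tau+n.\]
Split $\cQ$ into three parts:
\begin{itemize}
\item $\cQ'$ consists of $n+\tau$ blocks through $o$, and includes $\Lambda_{3-i}$ if that block belongs to $\cQ$;
\item $\cQ''$ consists of the other $T_1=nq+1-\tau$ blocks through $o$;
\item $\cQ'''$ consists of the $(q-2)(q+1)-T_1$ blocks missing $o$.
\end{itemize}

\textbf{Step 1.} The labels on $\cQ$.

Arrange $\Lambda_i$ in a cycle and let $J_1,\dots,J_{n+\tau}$ be successive intervals of length $k$. The function $S=\sum_j\one_{J_j}$ satisfies $|S-(n+\tau)\mu|<1$. Define
\begin{align*}
M_1&=qS-\tau k\one+\one_{J_1}, & T_1&=nq+1-\tau,\\
M_2&=2nk\one-M_1, & T_2&=2n(q+1)-T_1,\\
M_3&=k\one, & T_3&=q+1.
\end{align*}
Then $M_j$ has total sum $kT_j$, and $q\le T_j\le2nq$, for $j=1,2,3$. Moreover $M_3=\mu T_3\one$ and
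\[M_1-\mu T_1\one=-(M_2-\mu T_2\one)=q\bigl(S-(n+\tau)\mu\one\bigr)+\one_{J_1}-\mu\one.\]
This has absolute value at most $q+1\le\mu T_1/2\le\mu T_2/2$. So Lemma \ref{lem:labels} gives multisets $\cD_j$ of $T_j$ subsets of size $k$ with $\sum_{K\in\cD_j}\one_K=M_j$. The set $\cK$ of distinct subsets occurring in $\cD_1,\cD_2,\cD_3$ has at most $12n\sqrt q$ members. Since $M_1+M_2$ and $M_3$ are constant,
\begin{equation}\label{eq:rel}
\sum_{K\in\cD_1}\gamma_K+\sum_{K\in\cD_2}\gamma_K=0,\qquad\sum_{K\in\cD_3}\gamma_K=0.
\end{equation}

Label the blocks of $\cQ'$ by $J_1,\dots,J_{n+\tau}$ and give them all the vertex $o$. Label the blocks of $\cQ''$ by the members of $\cD_1$. Label the blocks of $\cQ'''$ by the members of $\cD_2$ and of $q-2-2n$ copies of $\cD_3$. This is possible because
\[T_2+(q-2-2n)T_3=(q-2)(q+1)-T_1=|\cQ'''|.\]

\textbf{Step 2.} The remaining labels and vertices.

Choose distinct affine points $y_0,y_1,\dots,y_{q-2-2n}$. For $K\in\cK$, let $\nu_K(y_0)$ be the sum of the multiplicities of $K$ in $\cD_1$ and $\cD_2$. For $j\ge1$ let $\nu_K(y_j)$ be its multiplicity in $\cD_3$, and let $\nu_K$ vanish at all other points. Then $0\le\nu_K\le2n(q+1)$, and (\ref{eq:rel}) gives
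\begin{equation}\label{eq:cancel}
\sum_{K\in\cK}\nu_K(c)\gamma_K=0\qquad\text{for every }c.
\end{equation}

Let $\cR_K$ be the set of blocks of $\cQ''\cup\cQ'''$ with label $K$. Its size is the total sum of $\nu_K$. None of its blocks is $\Lambda_{3-i}$, so each has an affine point other than $o$, and that point is on no other block of $\cQ$.

Put $C=5n$. As $C|\cK|\le60n^2\sqrt q$, Lemma \ref{lem:spread} allows us to reserve for each $K\in\cK$ its own set of $C$ classes from $I_i\setminus\{0,1\}$, none of which occurs in $\cQ$. Let $\cF_K$ be the set of blocks in these classes, and give them all the label $K$. By Lemma \ref{lem:transport}, choose affine vertices for the blocks of $\cF_K\cup\cR_K$ so that each affine point $c$ is chosen exactly $C+\nu_K(c)$ times.

Let $\cF_0$ be the set of blocks of $\cB_i$ that lie neither in $\cQ$ nor in any $\cF_K$. At every point of $\Omega_i$, the number of blocks is $1$ modulo $q+1$ for both $\cB_i$ and $\cQ$, and $0$ modulo $q+1$ for each $\cF_K$. So Lemma \ref{lem:divisible} applies to $\cF_0$, and we use it to choose the labels and vertices there.

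\textbf{Step 3.} The evaluation of (\ref{eq:goal}).

The blocks of $\cF_0$ contribute zero. For $K\in\cK$, collect all terms coming from $\cF_K$ together with the terms $[p_B=c]\gamma_K$ coming from $\cR_K$. If $c$ is not affine, these terms all vanish. If $c$ is affine, it lies on $C(q+1)$ blocks of $\cF_K$, and the terms add up to
\[(C+\nu_K(c))\gamma_K-C\gamma_K=\nu_K(c)\gamma_K.\]
By (\ref{eq:cancel}) they cancel when summed over $K$. What remains is
\[f_c=\mu\one+\sum_{B\in\cQ,\ c\in B}(\one_{K_B}-\mu\one)+[c=o]\sum_{j=1}^{n+\tau}\gamma_{J_j}.\]
If $c\ne o$, then exactly one block $B$ of $\cQ$ contains $c$, and $f_c=\one_{K_B}$. For $c=o$ the blocks are those of $\cQ'\cup\cQ''$, and
\begin{align*}
f_o&=\mu\one+S+M_1-\bigl(n(q+1)+1\bigr)\mu\one+(n+\tau)k\one-(q+1)S\\
&=M_1-qS+\tau k\one=\one_{J_1}.
\end{align*}
Thus every $f_c$ is a characteristic function, and the theorem follows.
\end{proof}

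\section{Concluding remarks}

We have shown that $DH(4,q^2)$ has nontrivial $m$-ovoids for every odd $q$ and every large even $q$, and that its spectrum has at least $(1-o(1))q$ elements. By \cite{CMPS}, an $m$-regular system of $H(4,q^2)$ gives an $m(q+1)$-regular system of $H(5,q^2)$ with respect to points. So $H(5,q^2)$ has a $k(q^3+1)$-regular system with respect to points for all $q$ and $k$ as in Theorem \ref{thm:main}.

We have not determined the full spectrum. The constant $q_0$ given by the proof is very large, and the method yields only multiples of $q^2-q+1$, whereas Table \ref{tab1} suggests that almost every $m$ may occur. The construction depends on the subquadrangles $H(3,q^2)$ of $H(4,q^2)$, and it does not settle the corresponding problem for $Q(4,q)$ raised in \cite{FT}.

\end{document}
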